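\documentclass[review]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\begin{frontmatter}

\title{Tight Hardness of the Active Time Scheduling Problem with Equal Processing Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In active time scheduling, preemptible jobs with release times and deadlines must be run within $t$ active time slots on a machine that handles $b$ jobs per slot. The problem is easy for unit jobs, and Saha and Purohit proved that it is NP-complete in general. We show that it is NP-complete even if all jobs have the same processing time. Under the Exponential Time Hypothesis, we also determine its complexity for processing times at most $p$, for every $p\ge 2$. The optimal running time on instances of size $N$ is $N^{\Theta(p\log N)}$, and it is $N^{\Theta(p\log(2t/p))}$ when $t\ge p$ is fixed as well. In particular, under this hypothesis the problem with jobs of length two is neither polynomial nor NP-hard. Finally, the equal-length problem is W[1]-hard in each of $t$ and $b$, and it has no efficient approximation scheme unless FPT${}={}$W[1].
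\end{abstract}

\end{frontmatter}

\section{Introduction}

A machine that draws the same power whether it is lightly or fully loaded should do its work in as few time slots as possible. The \emph{active time scheduling} model of Chang, Gabow and Khuller~\cite{CGK} captures this goal. Each job needs a given number of slots between its release time and its deadline, a slot holds at most $b$ jobs, and we pay for every slot that is used.

Unit jobs can be scheduled optimally in polynomial time~\cite{CGK}. For general jobs, 2-approximations were given by Chang, Khuller and Mukherjee~\cite{CKM}, by Kumar and Khuller~\cite{KK}, and by C\u{a}linescu and Wang~\cite{CW}. Saha and Purohit~\cite{SP} proved that the problem is NP-complete. Cao et al.~\cite{Cao} showed that this remains true for laminar windows, for which they also gave a $9/5$-approximation.

The reduction of~\cite{SP} mixes unit jobs with long jobs of many different lengths, and both its batch size $b$ and its number $t$ of active slots grow with the input. We show that a single job length suffices, and we quantify the hardness in each parameter. Throughout, $N$ is the number of jobs plus the number of time slots, logarithms are binary, and ETH is the Exponential Time Hypothesis.

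\begin{theorem}\label{thm:hard}
Consider active time scheduling restricted to instances in which all jobs have the same processing time. This problem is NP-complete, W[1]-hard parameterized by the target cost $t$, and W[1]-hard parameterized by the batch size $b$. Moreover, if ETH holds, there are constants $\delta>0$ and $C$ such that it cannot be solved
\begin{enumerate}
\item[(i)] in time $O(N^{\delta p\log N})$ on instances with processing time $p$, for any fixed $p\ge2$;
\item[(ii)] in time $O(N^{\delta p\log(t/p)})$ on instances with processing time $p$ and target cost at most $t$, for any fixed $p\ge 2$ and $t\ge Cp$;
\item[(iii)] in time $O(N^{\delta b})$ on instances with batch size at most $b$, for any fixed $b\ge C$.
\end{enumerate}
\end{theorem}

One might hope to improve (i) to NP-hardness for some constant $p$. Our second theorem shows that (i) and (ii) are in fact optimal, even when the processing times differ.

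\begin{theorem}\label{thm:alg}
Let $1\le p\le t$. Instances of active time scheduling with processing times at most $p$ and target cost $t$ can be solved in time $N^{O(p\log(2t/p))}$. In particular, an optimal schedule can be found in time $N^{O(p\log N)}$.
\end{theorem}

Thus, under ETH, for every fixed $p\ge2$ the problem is neither in P nor NP-hard. The exponent in Theorem~\ref{thm:alg} is optimal up to a constant factor in the whole range $2\le p\le t$. For $t\ge Cp$ this is (ii). For $2C\le t<Cp$, apply (ii) with processing time $\lfloor t/C\rfloor$. For $t<2C$ the exponent is bounded.

A $(1+\frac1{t+1})$-approximation decides whether $t$ slots suffice. So the W[1]-hardness in $t$, and (ii) with $t=\lceil Cp\rceil$, have the following consequence.

\begin{corollary}
Even for equal processing times, and for any computable function $f$, there is no $(1+\varepsilon)$-approximation scheme with running time $f(1/\varepsilon)N^{O(1)}$ unless $\mathrm{FPT}=\mathrm{W}[1]$, and none with running time $f(1/\varepsilon)N^{o(1/\varepsilon)}$ unless ETH fails.
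\end{corollary}

All the lower bounds come from one gadget. It enforces a linear inequality and, for jobs of length $p$, multiplies the number of active slots by only $1+O(1/p)$. Hence $t$ slots can hold about $p\log(t/p)$ inequalities. The algorithm rests on a converse: some optimal schedule can be split recursively so that each part shares only $O(p\log(2t/p))$ slots with the rest. Section~\ref{sec:problem} has the definitions. Sections~\ref{sec:reduction} and~\ref{sec:proof} give the reductions and the proof of Theorem~\ref{thm:hard}, and Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}.

\subsection{Other Related Work}

For unit jobs, Even et al.~\cite{Even} gave a polynomial dynamic program that allows slot-dependent costs and capacities, building on Baptiste~\cite{Bap}. Equal-length jobs can also be handled by dynamic programming if they must run without preemption in synchronized batches~\cite{Bap,DKZ}. Albers and van der Heijden~\cite{AH} study throughput maximization under an active time budget, and give an $(nt)^{O(b)}$-time algorithm for $n$ jobs when no window strictly contains another.

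Our reductions borrow two ideas from~\cite{SP}. A tight budget turns the position of an active slot into a variable, and a job whose length is tuned to the number of active slots it spans can read that variable.

Our algorithm searches over separators of a Voronoi-like diagram of the unknown solution, in the manner of Marx and Pilipczuk~\cite{MP}. The separators are fundamental cycles, as in Lipton and Tarjan~\cite{LT}. Lemma~\ref{lem:depth} is a close relative of the theorem of An, Oh and Xue~\cite{AOX} that sparse outerstring graphs have logarithmic treewidth. We prove it directly because we also need the separating curves to have few bends. Kisfaludi-Bak~\cite{KB} obtained tight running times of the form $N^{\Theta(\log N)}$ for problems in the hyperbolic plane.

\section{Model and Preliminaries}\label{sec:problem}

\begin{definition}[Active Time Scheduling]
The input consists of time slots $1,\dots,T$, a batch size $b$, a target cost $t$, and $n$ jobs. Job $j$ has an integer processing time $p_j$ and a \emph{window} $[r_j,d_j]$ of slots. A schedule assigns each job $j$ to $p_j$ distinct slots of its window, with at most $b$ jobs in each slot. The question is whether we can make at most $t$ slots \emph{active} so that some schedule uses only active slots.
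\end{definition}

We measure the input by $N=n+T$, so a schedule is a certificate of polynomial size and the problem is in NP. The lower bounds carry over to binary encoding. So does the algorithm, with $2np$ in place of $N$: slots between consecutive window endpoints are interchangeable and at most $np$ of them are needed, so $T$ can be reduced to $O(n^2p)$.

We use two standard facts. Clique is W[1]-hard parameterized by the clique size~\cite{DF}. If ETH holds, there is an $\eta>0$ such that 3-SAT with $m$ clauses cannot be solved in time $O(2^{\eta m})$~\cite{IPZ}. Our reductions start from the following form of vector subset sum.

\begin{definition}[Zero-Sum Choice]
We are given $k$ lists. List $u$ consists of vectors $w(u,1),\dots,w(u,M)\in\{-M,\dots,M\}^L$, and the coordinates of each vector add up to zero. The question is whether there are indices $s_1,\dots,s_k$ with $\sum_u w(u,s_u)=0$.
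\end{definition}

Any nonempty lists of integer vectors can be put in this form: append a coordinate equal to minus the sum of the others, take $M$ large enough, and repeat vectors as needed. The next lemma uses routine encodings.

\begin{lemma}\label{lem:source}
Zero-Sum Choice is W[1]-hard parameterized by $k+L$. Also, given a 3-CNF formula with $m$ clauses and an integer $1\le k\le m$, one can construct in time $(mM)^{O(1)}$ an equivalent instance with $k$ lists, $L=k+1$ and $M=k\,2^{O(m/k)}$.
\end{lemma}

\begin{proof}
To look for a clique of size $\kappa$ in a graph with numbered vertices, use one coordinate for each ordered pair $(\alpha,\beta)$ of distinct elements of $\{1,\dots,\kappa\}$. For each $\alpha$, make a list with one vector per vertex $v$, which has $v$ in all coordinates $(\alpha,\cdot)$. For each $\alpha<\beta$, make a list with one vector per ordered pair $(v,v')$ of adjacent vertices, which has $-v$ in coordinate $(\alpha,\beta)$ and $-v'$ in coordinate $(\beta,\alpha)$. All other entries are zero. A zero sum exists exactly when the clique does.

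For the second claim, write each clause as $\ell_1+\ell_2+\ell_3+y+y'-3=0$. Here $y,y'$ are new binary variables and a literal $\overline{x}$ is read as $1-x$. The left-hand sides lie in $[-3,2]$, so equations $f_0=0,f_1=0,\dots$ of this kind hold together if and only if $\sum_i4^if_i=0$. Use this to pack the $m$ equations into $k$ equations, at most $\lceil m/k\rceil$ into each. Split the at most $5m$ variables into $k$ groups of size at most $\lceil 5m/k\rceil$. For each assignment of group $u$, list $u$ contains the vector of its contributions to the $k$ left-hand sides. The constant terms are included in the first list. The list lengths and entries are $2^{O(m/k)}$, and it remains to normalize as above.
\end{proof}

\section{Reduction}\label{sec:reduction}

Fix integers $q\ge2$ and $D\ge1$. Every job will have processing time
\[p=qD.\]
We give two reductions. The first takes $D=1$ and keeps $t$ small. The second takes $q=2$ and keeps $b$ small.

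Both begin by building a \emph{block instance}. Its timeline is divided into intervals called \emph{blocks}, and each block $B$ has its own capacity $c(B)$. A \emph{selection} makes exactly $D$ slots active in every block. It is \emph{feasible} if the jobs can be scheduled in the active slots with at most $c(B)$ jobs in each slot of $B$. Section~\ref{sec:padding} turns block instances into ordinary ones. Whenever we insert slots into the timeline, each existing window keeps its first and last slot.

\subsection{Level gadget}

We start with a sequence of blocks of \emph{level} $0$. The first $q-1$ and the last $q-1$ are dummy blocks of $D$ slots each. A \emph{probe} is a designated prefix or suffix, possibly empty, of one of the other blocks. Its \emph{deficit} under a selection is the number of active slots of its block that lie outside the probe.

We add levels $i=1,2,\dots$ in turn. Level $i$ is specified by a nonempty multiset of probes and an integer $K_i\ge0$. Its \emph{excess} under a selection is
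\begin{equation}\label{eq:excess}
e_i=(\text{sum of the deficits of the probes of level }i)-K_iD.
\end{equation}

Call the blocks present before level $i$ is added \emph{old}. The \emph{stretch} of the level starts $q-1$ old blocks before its first probed block and ends $q-1$ old blocks after its last probed block. Number the gaps between consecutive old blocks of the stretch $1,2,\dots$. Into each gap whose number is divisible by $q-1$, insert a new block of $D$ slots, called a \emph{post} of level $i$. Then create the following jobs of level $i$.
\begin{itemize}
\item For each two consecutive posts of level $i$, create $K_i$ \emph{link jobs}. Their window consists of the two posts and the $q-1$ old blocks between them.
\item For each prefix probe, create a \emph{probe job}. Its window starts at the beginning of the $(q-1)$-th old block before the probed block and ends where the prefix ends. (An empty prefix ends just before its block.) Suffix probes are treated symmetrically. Such a window covers $q-1$ consecutive gaps of the stretch, so it contains exactly one post of level $i$.
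\end{itemize}

We set the capacities after all levels have been added. For a post $P$ of level $i$,
\begin{equation}\label{eq:cap}
c(P)=K_i+\#\{\text{jobs of level greater than $i$ whose windows contain }P\}.
\end{equation}
The capacity of a block of level $0$ is the number of jobs whose windows meet it. Note that a window that meets a post contains it.

\subsection{Choice gadget}

The first reduction works for any $p\ge2$ and uses $D=1$ and $q=p$. For each list $u$ we create a block of level $0$ with $M$ slots. The position $s_u$ of its active slot chooses a vector from the list.

There is one level for each coordinate $i=1,\dots,L$. Put $w_{L+1}(u,s)=0$ and
\[h_i(u,s)=2M+1+w_i(u,s)-w_{i+1}(u,s)\ge1.\]
For each $u$ and $s$, level $i$ has $h_i(u,s)$ copies of each of two probes: the slots of block $u$ before position $s$, and those after position $s$. The two deficits add up to $2$ if $s=s_u$ and to $1$ otherwise. We set $K_i=k(2M+1)+\sum_{u,s}h_i(u,s)$, which gives
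\begin{equation}\label{eq:choice}
e_i=\sum_u\bigl(w_i(u,s_u)-w_{i+1}(u,s_u)\bigr).
\end{equation}

\subsection{Counter gadget}

The second reduction stores numbers as counts of active slots. Write the Zero-Sum Choice instance as $R=k+L$ equations, which we call \emph{rows}, in binary variables $y_{u,s}$:
\[\sum_s y_{u,s}=1\quad(1\le u\le k),\qquad \sum_{u,s}w_i(u,s)\,y_{u,s}=0\quad(1\le i\le L).\]
The absolute values of the coefficients in a row add up to at most $H=kM^2$.

We evaluate the rows with counters, creating a sequence of integer variables from left to right. First create one counter per row, with its value fixed to $H$. Then take the $y_{u,s}$ in turn. For each row in which $y_{u,s}$ has coefficient $\alpha\neq0$, repeat the following two steps $|\alpha|$ times.
\begin{itemize}
\item Create a copy $y'\in\{0,1\}$ of $y_{u,s}$. If it is not the first copy, impose $y'-y''=0$, where $y''$ is the previous copy.
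\item Create a counter $a'\in\{0,\dots,2H\}$ for the row, and impose $a'-a-\operatorname{sign}(\alpha)\,y'=0$, where $a$ is the previous counter of the row.
\end{itemize}
Finally, fix the last counter of each row to $H$ plus the right-hand side of that row. This \emph{counter system} is solvable if and only if the Zero-Sum Choice instance is. Each of its equations is homogeneous and has at most three variables, with coefficients $\pm1$.

Set $q=2$ and $D=2H$. For each variable $x$ in order, with range $\{\underline{x},\dots,\overline{x}\}$, create a block of level $0$. It consists of a left part of $\overline{x}$ slots and a right part of $D-\underline{x}$ slots. The value of $x$ is the number of active slots in the left part, so selections give exactly the values in the range. As probes, the right part has deficit $x$ and the left part has deficit $D-x$.

Any nonzero integer form $\sum_x\alpha_xx$ is therefore the excess of a level. Take $\alpha_x$ copies of the right part when $\alpha_x>0$, take $|\alpha_x|$ copies of the left part when $\alpha_x<0$, and set $K_i=\sum_{\alpha_x<0}|\alpha_x|$. For each equation $f=0$ of the counter system, we add three consecutive levels with excesses
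\begin{equation}\label{eq:triple}
2f,\qquad -4f,\qquad 2f.
\end{equation}
Every $K_i$ is even and the jobs come in identical pairs, so all capacities are even.

\subsection{Handling the capacities}\label{sec:padding}

Let the blocks be $1,\dots,\mu$, with capacities $c_1,\dots,c_\mu$. We now add \emph{padding jobs}, also of length $p$, and fix $b$ and $t$.

\paragraph{First reduction} Add $p-1$ single-slot blocks at each end, numbered $2-p,\dots,0$ and $\mu+1,\dots,\mu+p-1$. Set
\[t=\mu+2p-2,\qquad \beta=1+\sum_jc_j,\qquad b=p\beta.\]
Let $c_0=0$, let $g_j=\beta$ for $1-p\le j\le0$, and define $g_1,\dots,g_\mu$ successively by
\begin{equation}\label{eq:pad}
g_{j-p+1}+\dots+g_j=b-c_j.
\end{equation}
This equation also holds for $j=0$. Subtracting consecutive equations gives $g_j=g_{j-p}+c_{j-1}-c_j\ge g_{j-p}-c_j$, so every $g_j$ is at least $1$. For $2-p\le j\le\mu$, create $g_j$ jobs whose window is the union of blocks $j,\dots,j+p-1$.

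\paragraph{Second reduction} Set $b=2+\max_jc_j$ and $t=3D\mu$. After each block $j$ insert a \emph{buffer} of $2D$ slots. Let $g_j=b-c_j$, which is even and positive. Create $b-g_j/2$ jobs whose window is the buffer, and $g_j$ jobs whose window is block $j$ together with its buffer.

\section{Proof}\label{sec:proof}

We first check the padding. After that we can work with block instances only.

\begin{lemma}\label{lem:pad}
In both reductions, the final instance can be scheduled with at most $t$ active slots if and only if the block instance has a feasible selection.
\end{lemma}

\begin{proof}
\emph{First reduction.} There are $t$ blocks in all. Given a schedule with at most $t$ active slots, let $P_\ell$ be the number of active slots in the first $\ell$ blocks, minus $\ell$. Any $p$ consecutive blocks form the window of a padding job, so $P_{\ell+p}\ge P_\ell$. The first $p$ and the last $p$ blocks are single slots, so they are active. Hence $P_0=\dots=P_p=0$ and $P_{t-p}=\dots=P_t\le0$. It follows that every $P_\ell$ is zero, so each block has exactly one active slot. Each padding job must use all $p$ active slots in its window. By \eqref{eq:pad}, this leaves capacity $c_j$ in block $j$.

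Conversely, given a feasible selection, activate the added slots and schedule the padding jobs in the same way. A padding job that covers an added slot on the left also covers block $1$, so the load of that slot is at most $b-c_1$. The right end is symmetric.

\emph{Second reduction.} The jobs confined to the buffer of block $j$ use all its slots and leave room for $g_jD$ units of work. The other $g_j$ padding jobs need $2g_jD$ units, so they place at least $g_jD$ units in block $j$. This requires at least $D$ active slots in the block, and by the choice of $t$ there are exactly $D$. These $g_j$ jobs therefore use every active slot of the block and fill the buffer. The remaining jobs have capacity $c_j$ in block $j$ and none in the buffers.

Conversely, given a feasible selection, activate the buffers and run these $g_j$ jobs in all active slots of block $j$. Finish half of them in each half of the buffer.
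\end{proof}

Fix a selection. For a job $j$ of level $i$, let $\rho_j$ be $p$ minus the number of active slots of its window that lie in blocks of level less than $i$. By construction, $\rho_j=D$ for a link job, and $\rho_j$ is the deficit of the probe for a probe job. If level $i$ has $\nu_i$ posts, then \eqref{eq:excess} gives
\begin{equation}\label{eq:rho}
\sum_{j\text{ of level }i}\rho_j=(\nu_i-1)K_iD+(K_iD+e_i)=\nu_iK_iD+e_i.
\end{equation}

\subsection{Zero-Sum Choice solution to scheduling solution}

A solution of the Zero-Sum Choice instance gives a selection in which every excess is zero, by \eqref{eq:choice} or by \eqref{eq:triple}. We show that this selection is feasible.

\paragraph{Step 1} Run each job $j$ in all active slots of its window that lie in blocks of smaller level than its own. It still needs $\rho_j$ units, where $0\le\rho_j\le D$.

\paragraph{Step 2} Fix a level $i$ and number its posts from left to right. Give the remaining units of each probe job to the one post of level $i$ in its window. Say post $a$ receives $\sigma_a$ units. Since $e_i=0$, we have $\sum_a\sigma_a=K_iD$. The link jobs between posts $a$ and $a+1$ need $K_iD$ units in total. Give $\sigma_1+\dots+\sigma_a$ of them to post $a+1$ and the rest to post $a$.

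\paragraph{Step 3} Each post of level $i$ has now received exactly $K_iD$ units from its own level, at most $D$ of them from any one job. List these units job by job and deal them cyclically to the $D$ slots of the post, as in McNaughton's rule~\cite{McN}. Each slot gets $K_i$ distinct jobs.

\paragraph{Verification} A slot in a post of level $i$ runs $K_i$ jobs of level $i$ and the jobs of greater level whose windows contain it. This is the capacity in \eqref{eq:cap}. The capacities of the blocks of level $0$ cannot be exceeded.

\subsection{Scheduling solution to Zero-Sum Choice solution}

Now consider a feasible selection and a schedule for it.

\paragraph{Counting the work on the posts} Fix $i\ge1$, and call the posts of level at least $i$ \emph{late}. A job $j$ of level $i'\ge i$ uses each active slot at most once. So the number of units it places on late posts is at least
\[\rho_j+D\cdot\#\{\text{posts of levels $i,\dots,i'-1$ in its window}\}.\]
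Sum this over all jobs of level at least $i$. By \eqref{eq:rho} and \eqref{eq:cap}, the total is
\[\sum_{i'\ge i}e_{i'}+D\sum_{P\text{ late}}c(P).\]
The second term is all the work that the late posts can hold. Therefore
\begin{equation}\label{eq:suffix}
\sum_{i'\ge i}e_{i'}\le0\qquad\text{for every }i\ge1.
\end{equation}

\paragraph{Verifying the choice gadget} By \eqref{eq:choice}, inequality \eqref{eq:suffix} says that coordinate $i$ of $\sum_uw(u,s_u)$ is at most zero. The coordinates of this vector add up to zero, so all of them vanish.

\paragraph{Verifying the counter gadget} The three excesses in \eqref{eq:triple} add up to zero. Applying \eqref{eq:suffix} at the third and at the second level of an equation $f=0$ thus gives $2f\le0$ and $-2f\le0$. So the selection solves the counter system.

\subsection{Choosing the parameters}

Both reductions are now known to be correct, and both run in time polynomial in the size of their input and output. It remains to bound the output.

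\paragraph{Size of the first reduction} Each level multiplies the number of blocks by at most $1+\frac1{p-1}\le4^{1/p}$. Hence
\begin{equation}\label{eq:size1}
t\le(k+4p)\,4^{L/p}\qquad\text{and}\qquad N\le(tM)^{O(1)}.
\end{equation}
For the second bound, note that $k,L,p\le t$. Each level has $O(kM^2)$ probes and $K_i=O(kM^2)$, so the capacities and $b$ are polynomial in $tM$. There are at most $tb$ padding jobs.

\paragraph{Size of the second reduction} The \emph{span} of an equation is the interval of variables from its first to its last. The spans of the counter equations of one row overlap only at endpoints, and the same holds for the copy equations. So each variable lies in at most $2R+2$ spans.

The stretch of a level reaches no further than the blocks of level $0$ just before and just after the span of its equation. Hence the interval between two consecutive blocks of level $0$, including those blocks, is met by the stretches of only $O(R)$ levels. Each of these levels at most doubles the number of gaps in the interval. Each has $K_i=O(1)$ and has $O(1)$ jobs meeting any given block. There are $O(RH)$ variables and each block has at most $2D$ slots, so
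\begin{equation}\label{eq:size2}
b=O(k+L)\qquad\text{and}\qquad N\le2^{O(k+L)}M^{O(1)}.
\end{equation}

\paragraph{NP-hardness and W[1]-hardness} With $p=L+1$, the first reduction runs in polynomial time and has $t=O(k+L)$. By Lemma~\ref{lem:source}, this proves W[1]-hardness in $t$. Taking $k=m$ in that lemma proves NP-hardness. W[1]-hardness in $b$ follows from \eqref{eq:size2}.

\paragraph{Lower bounds under ETH} Take a formula with $m$ clauses, where $m$ is large compared with the fixed parameters. Apply Lemma~\ref{lem:source} with $k$ chosen as follows. All implied constants are absolute.
\begin{itemize}
\item For (i), take $k=\lceil\sqrt{pm}\,\rceil$. Then \eqref{eq:size1} gives $\log N=O(\sqrt{m/p})$, so $N^{\delta p\log N}=2^{O(\delta m)}$.
\item For (ii), let $\lambda=t/p\ge C$ and take $k=\lfloor\frac p4\log\lambda\rfloor-1$. If $C$ is large, then $k\ge\frac p8\log\lambda$, and by \eqref{eq:size1} the target cost is at most $p(4+\frac14\log\lambda)\sqrt\lambda\le t$. Also $\log N=O(m/k)$, so $N^{\delta p\log\lambda}=2^{O(\delta m)}$.
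\item For (iii), take $k=\lfloor b/C'\rfloor$, where the constant $C'$ is large enough that \eqref{eq:size2} gives batch size at most $b$. Again $\log N=O(m/k)$, so $N^{\delta b}=2^{O(\delta m)}$.
\end{itemize}
The reduction itself takes time $2^{o(m)}$ in the first case. In the other two it takes time $2^{O(m/k)}$, and we can make $k$ as large as we like by increasing $C$. For large $C$ and small $\delta$, any of the excluded algorithms would thus solve 3-SAT in time $O(2^{\eta m})$. This proves Theorem~\ref{thm:hard}.

\section{Algorithm}\label{sec:alg}

In this section all processing times are at most $p$, and $z=\lceil p\log(2t/p)\rceil\ge p$. For each slot $s$ we add a \emph{marker}, which is a job with window $\{s\}$ and processing time $0$. We number all jobs $1,\dots,N$ in order of nondecreasing deadline.

Suppose that the jobs can be scheduled in a set $S$ of at most $t$ slots. We show that some schedule in $S$ has a recursive decomposition in which every part is described by $O(z)$ numbers. The algorithm, given in Section~\ref{sec:dp}, searches over all such descriptions.

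\subsection{Priority lists}

We consider ordered lists of slots and two kinds of \emph{moves}. An \emph{append} adds, at the end of the list, a slot later than all slots in the list. An \emph{overtake} exchanges two adjacent entries so that the later slot moves in front of the earlier one.

\begin{lemma}\label{lem:lists}
There are a schedule in $S$, lists $\Lambda_0,\dots,\Lambda_X$, and indices $x_1\le\dots\le x_N$ with the following properties. The list $\Lambda_0$ is empty, and each further list arises from the previous one by a move. The entries of $\Lambda_{x_j}$ are the slots of $S\cap[1,d_j]$, and job $j$ runs in the first $p_j$ of these entries that are at least $r_j$.
\end{lemma}

\begin{proof}
For $s\in S\cap[r_j,d_j]$, take a variable $y_{js}\in[0,1]$. Minimize $-\sum_{j,s}js\,y_{js}$ subject to $\sum_sy_{js}=p_j$ and $\sum_jy_{js}\le b$. This is a feasible minimum-cost flow problem, so it has an integral optimum $y$, which is our schedule. Let $\pi_s$ be optimal dual multipliers of the capacity constraints. By linear programming duality, $y$ minimizes $\sum_{j,s}(\pi_s-js)y_{js}$ subject to the other constraints alone. So job $j$ uses $p_j$ slots of $S\cap[r_j,d_j]$ with the smallest values of $\pi_s-js$.

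Let the list of job $j$ be $S\cap[1,d_j]$, sorted by increasing $\pi_s-js$, with ties broken in favor of slots that $j$ uses. Suppose that $s<s'$ and that $s'$ precedes $s$ in this list. Then $\pi_{s'}-js'\le\pi_s-js$, and the inequality is strict with $j+1$ in place of $j$. So $s'$ also precedes $s$ in the list of job $j+1$.

To pass from one job's list to the next, append the new slots in increasing order. Then repeatedly exchange adjacent entries whose order disagrees with the next list. By the previous paragraph, every exchange is an overtake. The list of job $1$ is obtained from the empty list in the same way.
\end{proof}

\subsection{A labeled grid}

Let $G$ be the plane grid graph with vertices $(x,r)$, for rows $0\le x\le X$ and columns $1\le r\le T+1$. The \emph{label} $A(x,r)$ is the set of the first $p$ entries of $\Lambda_x$ that are at least $r$, or all such entries if there are fewer than $p$. A \emph{cell} is the set of all vertices with a given label. The \emph{empty cell}, with label $\emptyset$, contains the last column.

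We place job $j$ at the vertex $(x_j,r_j)$. A job \emph{touches} $s\in S$ if it runs in $s$ or is the marker of $s$. By Lemma~\ref{lem:lists}, each slot that a job touches belongs to the label of its vertex.

\begin{lemma}\label{lem:grid}
The labels have the following properties.
\begin{enumerate}
\item[(a)] If $u$ and $v$ are adjacent vertices, then $|A(u)\setminus A(v)|\le1$.
\item[(b)] For $s\in S$, the vertices whose labels contain $s$ form a connected set with a neighbor in the empty cell.
\item[(c)] Each cell has a spanning tree in which every path consists of at most three straight segments.
\item[(d)] For $U\subseteq S$, at most $2p|U|$ distinct nonempty labels are subsets of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Along an edge, the sublist of entries that are at least $r$ changes by at most one insertion, deletion or exchange of neighbors.

(b) If $s\in A(x,r)$, then $s$ stays in the label as $r$ increases to $s$. No move decreases the number of later slots in front of $s$. So, in column $s$, the slot $s$ stays in the label as $x$ decreases to the row in which $s$ was appended. One row earlier, the label is empty.

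(c) For a label $A$, let $a=\min A$, with $a=T+1$ if $A$ is empty. Each row that meets the cell meets it in a segment ending in column $a$. As $x$ increases within a column, every change of label adds a slot or replaces a slot by a later one. The sum of the label therefore increases, and a label never returns. So the cell meets column $a$ in one segment, which together with the row segments forms the tree.

(d) Delete the slots outside $U$ from all lists and drop repeated lists. The lists are still generated by moves, and every label contained in $U$ still occurs. So we may assume that $U=S$.

A nonempty label $A$ occurs in column $a=\min A$. Consider the move that first produces it there. If this is an append, then $A$ consists of the $|A|$ latest slots in the list. Each of the $|U|$ appends accounts for at most $p$ such labels.

Otherwise some $s'$ overtakes $s$, where $s$ was the $p$-th entry among those that are at least $a$. Then $A$ consists of $s'$ and the $p-1$ latest slots that were in front of $s$, so the move determines $A$. Moreover, fewer than $p$ slots later than $s$ were in front of $s$. That number grows each time $s$ is overtaken, so there are at most $p$ such moves for each $s$.
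\end{proof}

\subsection{Bounding the depth}

Two cells are \emph{adjacent} if an edge of $G$ joins them, and distances between cells refer to this adjacency. A cell is \emph{outer} if it contains a vertex on the boundary of $G$.

\begin{lemma}\label{lem:depth}
Every cell is within distance $O(z)$ of an outer cell.
\end{lemma}

\begin{proof}
Fix a cell $\Gamma$ whose distance to the nearest outer cell is $\Delta>p$. For $0\le k<\Delta$, let $\ell_k$ be the number of cells at distance exactly $k$ from $\Gamma$, and let $V_k=\ell_0+\dots+\ell_k$. We show that $V_k$ grows geometrically.

Let $W$ be the union of the cells within distance $k$ of $\Gamma$. It is connected by Lemma~\ref{lem:grid}(c), and it avoids all outer cells. Let $E$ be the component of $G-W$ that contains the boundary. It also contains the empty cell.

Both $E$ and its complement are connected. So the edges leaving $E$ form a minimal cut, and hence a cycle in the plane dual. None of them lies on the boundary. We can thus order them cyclically so that consecutive edges lie on a common unit square. Call their endpoints outside $E$ the \emph{rim}. Each rim vertex lies in a cell at distance exactly $k$ from $\Gamma$, and consecutive rim vertices are at most two steps apart in $G$.

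Let $U$ be the union of the labels on the rim. Walk around the rim, starting from any of its vertices $v$. By Lemma~\ref{lem:grid}(a), each newly visited cell contributes at most two new slots. Hence
\begin{equation}\label{eq:rim}
|U\setminus A(v)|\le2\ell_k\qquad\text{for every rim vertex }v.
\end{equation}
Furthermore, $U$ contains the label of every vertex outside $E$. Indeed, if $s$ is in such a label, then by Lemma~\ref{lem:grid}(b) we can walk from that vertex to a neighbor of the empty cell through labels containing $s$. This walk meets the rim.

Now start at a vertex of $\Gamma$ and increase $r$ along its row. Stop at the last vertex $v$ before first entering $E$. This is a rim vertex, so the label has changed at least $k$ times. The label changes between columns $r$ and $r+1$ only if it loses the slot $r$, which then never returns. All the lost slots lie in $U\setminus A(v)$, so \eqref{eq:rim} gives $\ell_k\ge k/2$. In particular, $V_p\ge p^2/4$.

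For $p\le k<\Delta$, we get $|U|\le p+2\ell_k\le4\ell_k$. Lemma~\ref{lem:grid}(d) now gives $V_k\le8p\,\ell_k$, and so $V_k\ge(1+\frac1{8p})V_{k-1}$. The same lemma gives $V_{\Delta-1}\le2pt$. Therefore
\[\Bigl(1+\frac1{8p}\Bigr)^{\Delta-1-p}\le\frac{8t}{p},\]
which implies $\Delta\le p+1+8p\log(8t/p)=O(z)$.
\end{proof}

\subsection{Decomposing the schedule}

A \emph{quadrant} is a job set of the form $\{j: j\ge i,\ r_j\ge r\}$. There are $O(N^2)$ quadrants, and they do not depend on $S$. For a job set $J$, let $Z(J)$ be the set of slots touched both by a job in $J$ and by a job outside $J$. We say that $J$ has \emph{complexity at most $h$} if it is a symmetric difference of at most $h$ quadrants and $|Z(J)|\le h$. Complexity is subadditive under disjoint unions.

\begin{lemma}\label{lem:tree}
For an absolute constant $\gamma$, there is a binary tree of job sets, each of complexity at most $\gamma z$, in which the root is the set of all jobs, the leaves are the single jobs, and every other node is the disjoint union of its two children.
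\end{lemma}

\begin{proof}
Enlarge $G$ by surrounding it with a ring of unlabeled grid vertices. Form a spanning tree of the enlarged grid from the following edges:
\begin{itemize}
\item all edges of the ring but one, and the trees of Lemma~\ref{lem:grid}(c);
\item one edge from each outer cell to the ring;
\item one edge from each other cell to an adjacent cell that is closer to the outer cells.
\end{itemize}
By Lemma~\ref{lem:depth}, a path in this tree passes through at most two chains of $O(z)$ adjacent cells, and possibly along the ring. So every fundamental cycle has $O(z)$ corners. By Lemma~\ref{lem:grid}(a), its labels contain at most $2p+O(z)=O(z)$ slots in total.

The edges outside a spanning tree of a plane graph form a spanning tree of its dual. Root this dual tree at the outer face, which has exactly one child. Each unit square $f$ has at most three children. Its subtree consists of the squares enclosed by $C_f$, the fundamental cycle of the edge between $f$ and its parent.

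Assign job $j$ to the square with center $(x_j+\frac12,r_j+\frac12)$, and let $J_f$ be the set of jobs assigned to squares enclosed by $C_f$. We claim that $J_f$ has complexity $O(z)$.

First, $j\in J_f$ if and only if an odd number of corners $(x,r)$ of $C_f$ satisfy $x\le x_j$ and $r\le r_j$. Since $x_j$ is nondecreasing in $j$, each corner defines a quadrant, and $J_f$ is their symmetric difference. Second, a slot in $Z(J_f)$ appears in the label of a vertex inside or on $C_f$, and in the label of a vertex outside or on $C_f$. By Lemma~\ref{lem:grid}(b), it appears in a label on $C_f$. This proves the claim.

The set $J_f$ is the disjoint union of the sets of the children of $f$ and the set of jobs assigned to $f$ itself. Build the last of these by adding one job at a time in order of index. Each set along the way, like each single job, consists of the jobs with a given release time and an index in a given interval. It is thus a symmetric difference of four quadrants, and its jobs touch at most $p$ slots because they share a vertex. Then add the sets of the at most three children one at a time, skipping empty sets. By subadditivity, all the sets formed have complexity $O(z)$.
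\end{proof}

\subsection{The dynamic program}\label{sec:dp}

A \emph{state} is a triple $(J,Z,\lambda)$. Here $J$ is a nonempty symmetric difference of at most $\gamma z$ quadrants, $Z$ is a set of at most $\gamma z$ slots, and $\lambda:Z\to\{0,\dots,\min(b,n)\}$. We extend $\lambda$ by zero outside $Z$. There are $N^{O(z)}$ states, and we can list them without knowing $S$.

A \emph{realization} of a state is a schedule of $J$ with exactly $\lambda(s)$ jobs in each $s\in Z$, which uses a slot outside $Z$ only if the marker of that slot belongs to $J$. Its \emph{cost} is the number of slots it uses outside $Z$.

We compute a value for each state in order of increasing $|J|$. If $|J|=1$, the value is the least cost of a realization, found by trying all $N^{O(p)}$ schedules. For larger $J$, consider all pairs of states $(J_1,Z_1,\lambda_1)$ and $(J_2,Z_2,\lambda_2)$ such that:
\begin{enumerate}
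\item $J$ is the disjoint union of $J_1$ and $J_2$;
\item each slot of $Z_2$ whose marker is in $J_1$ lies in $Z_1$, and symmetrically;
\item $Z\subseteq Z_1\cup Z_2$, and each slot of $(Z_1\cup Z_2)\setminus Z$ has its marker in $J$;
\item $\lambda_1+\lambda_2\le b$ everywhere, and $\lambda_1+\lambda_2=\lambda$ on $Z$.
\end{enumerate}
The value of the state is the minimum, over these pairs, of the sum of their two values plus $|(Z_1\cup Z_2)\setminus Z|$. An empty minimum is infinite. We accept if the state with all jobs and $Z=\emptyset$ has value at most $t$. This takes time $N^{O(z)}$.

\paragraph{From values to schedules} By induction, each state of finite value has a realization whose cost is at most that value. To see this, take the union of realizations of the two smaller states. If the first uses a slot outside $Z_1$, then the marker of that slot is in $J_1$. By conditions 1 and 2, the slot is not in $Z_2$ and the second realization does not use it. The symmetric statement also holds. So the loads on $Z_1\cup Z_2$ are $\lambda_1+\lambda_2$, and no other slot is used by both. Conditions 3 and 4 now show that the union is a realization within the claimed cost. In particular, whenever we accept, we obtain a schedule with at most $t$ active slots.

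\paragraph{From schedules to values} Suppose that a set $S$ as above exists, and take the schedule and tree of Lemmas~\ref{lem:lists} and~\ref{lem:tree}. A node $J$ defines the state $(J,Z(J),\lambda_J)$, where $\lambda_J$ records the loads of the jobs of $J$ on $Z(J)$. Every slot of $S$ is touched by its marker. It follows that the schedule restricted to $J$ realizes this state, and that the states of two children satisfy conditions 1--4 for the state of their parent.

If $J$ has children $J_1$ and $J_2$, the slots touched only by $J$ fall into three disjoint classes: those touched only by $J_1$, those touched only by $J_2$, and $(Z(J_1)\cup Z(J_2))\setminus Z(J)$. By induction, the value of the state of $J$ is at most the number of slots touched only by $J$. At the root this is $|S|\le t$, so we accept.

This proves the first claim of Theorem~\ref{thm:alg}. The second follows by trying every target cost from $\max_jp_j$ to $T$.

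\section{Conclusion}

Active time scheduling is NP-complete already for jobs of a single length. Under ETH, the best running time for lengths at most $p$ jumps from polynomial at $p=1$ to $N^{\Theta(p\log N)}$ at every $p\ge2$, and the joint dependence on $p$ and $t$ is determined up to a constant factor in the exponent. For the batch size and for approximation schemes we have proved lower bounds only. They show that the exponent must grow at least linearly in $b$ and in $1/\varepsilon$. They do not establish NP-hardness for a fixed batch size or a fixed approximation ratio.

\end{document}
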